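\documentclass[reqno,11pt]{amsart}
\usepackage[letterpaper,hmargin=1in,vmargin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\DeclareMathOperator\re{Re}
\DeclareMathOperator\im{Im}
\DeclareMathOperator\supp{supp}
\DeclareMathOperator\sgn{sgn}
\DeclareMathOperator\dv{div}
\DeclareMathOperator\WF{WF}
\newtheorem{prop}{Proposition}
\newtheorem{lem}[prop]{Lemma}
\newtheorem{thm}{Theorem}
\numberwithin{equation}{section}
\def\R{\mathbb R}
\def\Ob{\overline\Omega}
\def\cC{\mathcal C}
\def\cD{\mathcal D}
\def\cE{\mathcal E}
\def\cT{\mathcal T}
\def\cV{\mathcal V}

\title[Nontrapping waveguides]{Resolvent estimates, embedded eigenvalues, and wave decay for nontrapping waveguides}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A waveguide traps the rays in its cylindrical ends that are perpendicular to the axis, and we call it nontrapping if it traps no others. For every smooth nontrapping planar waveguide we prove high energy estimates on the Dirichlet resolvent, finiteness of the set of eigenvalues and embedded resonances, and wave asymptotics with remainder $O(t^{-3/2})$. If there are further trapped rays which stay away from the ends, as for any smooth obstacle in a straight strip, then the resolvent is polynomially bounded if and only if these rays carry no quasimodes. In dimension $d\ge3$ the same results hold under a local sign condition where the ends begin, and they are false without it. In particular, for $d\ge4$ there is a smooth nontrapping waveguide with infinitely many embedded eigenvalues.
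\end{abstract}

\maketitle

\section{Introduction}

Let $\Omega\subset\R^d$, $d\ge2$, be a domain with infinite cylindrical ends, and let $\Delta$ be its Dirichlet Laplacian. We ask how far the billiard trajectories of $\Omega$ determine the high energy behavior of the resolvent, and with it the number of embedded eigenvalues and the decay of waves.

Outside a bounded obstacle the corresponding question was answered in two stages. Morawetz \cite{m} proved decay for star-shaped obstacles. Lax and Phillips \cite{lp} conjectured that all that matters is the absence of trapped rays, and this was established in \cite{r,vai,mrs,ms}. For waveguides the first stage was carried out by Christiansen and Datchev \cite{cd3}, and this paper concerns the second. The new difficulty is that the ends themselves trap rays, and an eigenfunction need not vanish in them. We find that the answer depends on the dimension. The analogue of the nontrapping theorem is true in the plane (Theorem~\ref{t:non}) and false in every higher dimension (Theorem~\ref{t:counter}).

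By a \emph{waveguide} we mean a connected open set $\Omega$ with $C^\infty$ boundary which, outside a bounded set, is a union of finitely many \emph{ends} $\cE_k\subset\Omega$ with disjoint closures. Each end has its own Cartesian coordinates $(x,y)\in\R\times\R^{d-1}$, in which
\[
\cE_k=(0,\infty)\times Y_k,\qquad (0,\infty)\times\partial Y_k\subset\partial\Omega,
\]
where $Y_k$ is a bounded connected open set with smooth boundary. The ends may point in any directions. We call $\{0\}\times\overline{Y_k}$ the \emph{mouth} of $\cE_k$, and we call $\cC=\Ob\setminus\bigcup_k\overline{\cE_k}$ the \emph{core}.

A \emph{ray} is a generalized billiard trajectory in the sense of Melrose and Sj\"ostrand (see Section~\ref{s:pre}). It is \emph{trapped} if it is bounded both forward and backward in time. Let $\cT\subset\Ob$ be the union of the trapped rays. It always contains the closures of the ends, and we put $\cT_c=\cT\cap\cC$.

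\noindent\textbf{Definition.} A waveguide is \emph{nontrapping} if $\cT_c$ is empty. It has \emph{isolated ends} if $\cT_c$ is compact, that is, if $\cT_c$ does not accumulate at a mouth.

\subsection{Resolvent estimates}
The limit
\[
R(E)=\lim_{\varepsilon\downarrow0}(-\Delta-E-i\varepsilon)^{-1}\colon L^2_{\rm comp}(\Ob)\to L^2_{\rm loc}(\Ob)
\]
exists for all $E>0$ outside a locally finite set, whose points we call \emph{real resonances}. Every eigenvalue is a real resonance and has finite multiplicity. We say that the resolvent is \emph{polynomially bounded} if there are only finitely many real resonances and, for each $\chi\in C_c^\infty(\Ob)$, there is $N$ such that $\|\chi R(E)\chi\|\le E^N$ for large $E$. Here and below the norm is that of operators on $L^2(\Omega)$.

\begin{thm}\label{t:non}
Let $\Omega\subset\R^2$ be a nontrapping waveguide. Then it has only finitely many real resonances. For any $\chi\in C_c^\infty(\Ob)$ and $\chi_0\in C_c^\infty(\cC)$ there are $C$ and $E_0$ such that
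\begin{equation}\label{e:non}
\|\chi R(E)\chi\|\le CE^{1/2},\qquad \|\chi_0R(E)\chi_0\|\le CE^{-1/2},\qquad E\ge E_0.
\end{equation}
\end{thm}

The first bound is the one obtained in \cite{cd3} for star-shaped waveguides. The second is the optimal bound of nontrapping obstacle scattering.

For example, let $c(s)$ be a smooth plane curve with unit normal $N(s)$, and consider an embedded tube
\begin{equation}\label{e:tube}
\Omega=\{c(s)+nN(s)\colon s\in\R,\ 0<n<r(s)\}.
\end{equation}
Suppose that $r$ is smooth, that $r'>0$ on a bounded open interval, and that outside this interval $r'=0$ and $c$ is straight. Then $\Omega$ is nontrapping, however much it winds. Bending can produce eigenvalues in such tubes \cite{es}, so `finitely many' in Theorem~\ref{t:non} cannot be replaced by `no'.

Theorem~\ref{t:non} is a special case of the next result, which allows arbitrary trapping inside the core. We write $\nu$ for the outward unit normal and $\nu_x$ for its $x$ component.

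\begin{thm}\label{t:iso}
Let $\Omega\subset\R^d$ be a waveguide with isolated ends. If $d\ge3$, assume also that $\nu_x\le0$ near each mouth. Then the resolvent is polynomially bounded if and only if there are a neighborhood $U$ of $\cT_c$ in $\Ob$ and a function $M(E)\ge1$ of at most polynomial growth such that, for large $E$,
\begin{equation}\label{e:loc}
\|v\|\le M(E)E^{-1/2}\|(-\Delta-E)v\|\quad\text{for all }v\in H^2(\Omega)\cap H^1_0(\Omega)\text{ supported in }U.
\end{equation}
In that case, for $\chi$ and $\chi_0$ as in Theorem~\ref{t:non} and for large $E$,
\begin{equation}\label{e:iso}
\|\chi R(E)\chi\|\le C\big(E^{1/2}+M(E)^2E^{-1/2}\big),\qquad \|\chi_0R(E)\chi_0\|\le CM(E)^2E^{-1/2}.
\end{equation}
\end{thm}

Condition \eqref{e:loc} says that there are no $O(E^{-\infty})$ quasimodes near $\cT_c$. It does not involve the ends. It holds whenever $\Omega$ coincides near $\cT_c$ with the exterior of a bounded obstacle whose cutoff resolvent is polynomially bounded, so every such bound from obstacle scattering transfers to waveguides.

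For instance, Vacossin \cite{vac} proved such a bound outside any finite union of smooth strictly convex planar obstacles satisfying Ikawa's no-eclipse condition. Take three equal discs satisfying this condition, centered at the vertices of an equilateral triangle. The part of the triangle outside the discs has three openings. Continue the walls of each opening a short way along the circles and then straighten them, keeping $\nu_x<0$ until they are parallel. This gives a chaotic cavity with three leads. By Theorem~\ref{t:iso} its resolvent is polynomially bounded, and it has only finitely many eigenvalues.

For obstacles in a straight strip no geometric hypothesis is needed. A single strictly convex obstacle was treated in \cite[Theorem 4]{cd3}.

\begin{thm}\label{t:strip}
Let $\mathcal O$ be a nonempty bounded open set with smooth boundary and with closure in $\R\times(-1,1)$, and suppose that $\Omega=(\R\times(-1,1))\setminus\overline{\mathcal O}$ is connected. Then $\Omega$ has isolated ends. Hence its resolvent is polynomially bounded if and only if \eqref{e:loc} holds.
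\end{thm}

\subsection{Embedded eigenvalues and wave asymptotics}
When $d\ge3$, the sign condition in Theorem~\ref{t:iso} cannot be dropped, even if $\cT_c$ is empty.

\begin{thm}\label{t:counter}
For every $d\ge3$ there is a nontrapping waveguide in $\R^d$, with one end, whose resolvent is not polynomially bounded. For $d\ge4$ it has infinitely many embedded eigenvalues. For $d=3$ there are $E_n\to\infty$ and $v_n\in H^2(\Omega)\cap H^1_0(\Omega)$, supported in the core, such that $\|(-\Delta-E_n)v_n\|<E_n^{-n}\|v_n\|$.
\end{thm}

Finally, let $f_1,f_2\in C_c^\infty(\Omega)$ and let $u$ solve
\begin{equation}\label{e:wave}
(\partial_t^2-\Delta)u=0,\qquad (u,\partial_tu)|_{t=0}=(f_1,f_2),\qquad u|_{\partial\Omega}=0.
\end{equation}
The Dirichlet eigenvalues $\sigma_j^2$ of the cross sections $Y_k$ are called \emph{thresholds}.

\begin{thm}\label{t:wave}
Let $\Omega\subset\R^d$ be a waveguide with polynomially bounded resolvent, for example a nontrapping planar one. Then in $H^1_{\rm loc}(\Ob)$, as $t\to\infty$,
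\[
u(t)=u_p(t)+t^{-1/2}\sum_\sigma\big(e^{i\sigma t}b_{\sigma,+}+e^{-i\sigma t}b_{\sigma,-}\big)+O(t^{-3/2}).
\]
Here $u_p$ is the projection of $u$ onto the finitely many eigenfunctions, the $b_{\sigma,\pm}$ are independent of $t$, and the sum is over the finitely many thresholds $\sigma^2$ which are real resonances.
\end{thm}

In \cite{cd2,cd3} this remainder is obtained under a polynomial lower bound on the gaps between distinct thresholds, and without that assumption the remainder there is $O(t^{-1})$. The assumption can fail already for two planar ends of different widths. Theorem~\ref{t:wave} does not need it.

\subsection{Background and context}
The closest earlier results are those of Christiansen and Datchev. In \cite{cd3} they use a multiplier $w\partial_x$ which has a favorable sign on the whole boundary, in the tradition of Rellich \cite{rel} and Morawetz. See also D'Ancona and Racke \cite{dr}. In \cite{cd1} they treat manifolds whose ends are monotone warped products over a closed cross section, assuming a polynomial bound for a problem with complex absorption. Theorem~\ref{t:iso} is a reduction of a similar kind, but it needs no separation of variables outside the ends, and in the plane its geometric hypothesis concerns only the rays.

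We use a multiplier only near the ends. It is a vector field of the type introduced by Strauss \cite{str}, and in the plane we construct it from the dynamical hypothesis (for obstacles compare \cite{mrs}). Elsewhere we use propagation of singularities \cite{ms}, which we turn into a stationary estimate by a variant of Vainberg's method \cite{vai}. The principle that nothing is lost away from the trapped set is due to Burq \cite{b}, Cardoso and Vodev \cite{cv}, and Datchev and Vasy \cite{dv}. Treating the trapped set as a black box follows Burq and Zworski \cite{bz}.

Embedded eigenvalues have long been produced by means of a rotational symmetry \cite{wit,cz,par}, with a bulge that traps rays. Theorem~\ref{t:counter} also uses a symmetry when $d\ge4$, but the binding comes from tunneling between two diverging channels. This effect is known at fixed energy for leaky and soft waveguides \cite{ei,esp}. We place copies of it at infinitely many scales in one smooth domain.

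Unlike \cite{cd3}, we require a smooth boundary and exactly cylindrical ends. We do not claim that the exponent in the first bound of \eqref{e:non} is optimal. We leave open the case of ends that are not isolated, and whether a nontrapping waveguide in $\R^3$ can have infinitely many eigenvalues.

\subsection{Outline}
Section~\ref{s:pre} collects facts about rays and outgoing solutions. Section~\ref{s:prop} gives an estimate away from $\cT$. Theorems~\ref{t:non}, \ref{t:iso}, and~\ref{t:strip} are proved in Section~\ref{s:iso}, Theorem~\ref{t:counter} in Section~\ref{s:counter}, and Theorem~\ref{t:wave} in Section~\ref{s:wave}.

\section{Preliminaries and notation}\label{s:pre}

We write $\cD=H^2(\Omega)\cap H^1_0(\Omega)$ and $E=\lambda^2$. The $L^2$ norm over a set $K$ is $\|\cdot\|_K$, and $K$ is omitted when it is $\Omega$. For a real vector field $X$ and $\xi\in\mathbb C^d$ let
\[
S_X(\xi)=\sum_{i,j}\partial_iX_j\re(\xi_i\overline{\xi_j}).
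\]

Near $\{0\}\times\partial Y_k$ the boundary is a graph over $\R\times\partial Y_k$, of height zero for $x\ge0$. Choose small neighborhoods $Y_k'$ of $\overline{Y_k}$, and then a small $\epsilon_0>0$. Then $\Ob$ misses $[-\epsilon_0,0]\times\partial Y_k'$, and the sets $\overline{\cE_k}\cup(\Ob\cap((-\epsilon_0,0)\times Y_k'))$ are disjoint and open in $\Ob$. Define $x$ on $\Ob$ to be the axial coordinate on each of these sets, and $-\epsilon_0$ elsewhere. This function is continuous and proper, $\cC=\{x<0\}$, and $\{-\epsilon\le x\le0\}$ shrinks to the union of the mouths as $\epsilon\downarrow0$. For $L\ge1$ put $\Omega_L=\Omega\cap\{x<L\}$.

\subsection{Rays}
A ray is the projection to $\Ob$ of a compressed generalized bicharacteristic of $\Box=\partial_t^2-\Delta$, parametrized by $t$; see \cite[Section 24.3]{h}. We do not assume that a ray is determined by its initial data. We use the following facts.

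First, two bicharacteristic arcs with a common endpoint join to form one. A sequence of rays in a compact set, defined on intervals exhausting $\R$, has a subsequence converging locally uniformly to a ray \cite[Section 24.3]{h}.

Second, every ray satisfies
\begin{equation}\label{e:ray}
\ddot\gamma=-\nu(\gamma)\,m,
\end{equation}
where $m\ge0$ is a measure carried by the times when $\gamma\in\partial\Omega$. Indeed, let $n$ be the distance to $\partial\Omega$. By the definition of a generalized bicharacteristic, $\dot\gamma-\dot n\nabla n$ is continuous and obeys the same differential equation as along a straight line, while $\dot n-\int\nabla^2n(\dot\gamma,\dot\gamma)\,dt$ is nondecreasing.

In particular $x$ is affine along a ray as long as $x>0$. So a trapped ray which meets $\cC$ stays in $\{x\le0\}$, and $\cT$ is closed. Also, for a $C^1$ vector field $X$, the function $G=X(\gamma)\cdot\dot\gamma$ satisfies
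\begin{equation}\label{e:G}
dG=S_X(\dot\gamma)\,dt-(X\cdot\nu)\,m.
\end{equation}
If $G$ is bounded on $\R$ and $dG\ge cG^2dt$ with $c>0$, then $G$ is monotone and square integrable, so $G\equiv0$.

Third, we use the theorem of Melrose and Sj\"ostrand \cite{ms} in the form of \cite[Theorem 24.5.3]{h}. Let $\mathcal N$ be the class of normally regular distributions of \cite[Section 18.3]{h}. It is preserved by $\partial_t$ and by smooth multipliers, and its elements are smooth up to the boundary wherever $\WF_b$ is empty. If $w$ is an extendible distribution with $\Box w=F\in\mathcal N$ and zero Dirichlet data, then $w\in\mathcal N$, and each point of $\WF_b(w)\setminus\WF_b(F)$ lies on an open bicharacteristic arc in $\WF_b(w)$. The arc can therefore be continued within $\WF_b(w)$, in either direction, until it meets $\WF_b(F)$.

\subsection{Outgoing solutions}
Let $Y$ be the disjoint union of the $Y_k$. Let $\phi_j$ be a real orthonormal basis of Dirichlet eigenfunctions of $Y$, each supported in one $Y_k$, with eigenvalues $\sigma_j^2$. In the ends write $u=\sum u_j(x)\phi_j(y)$ and $u'=\partial_xu$. For $\lambda$ in the closed first quadrant let $\tau_j=(\lambda^2-\sigma_j^2)^{1/2}$, also in the closed first quadrant.

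Let $f\in L^2(\Omega_L)$, extended by zero. A solution $u\in H^2_{\rm loc}(\Ob)$ of $(-\Delta-\lambda^2)u=f$, $u|_{\partial\Omega}=0$, is \emph{outgoing} if $u_j(x)=u_j(L)e^{i\tau_j(x-L)}$ for $x\ge L$. Let $\cV$ be the space of functions in $H^1(\Omega_L)$ vanishing on $\partial\Omega$. Restriction to $\Omega_L$ identifies outgoing solutions with solutions of $P(\lambda)u=f$, where $P(\lambda)\colon\cV\to\cV^*$ is given by
\begin{equation}\label{e:P}
\langle P(\lambda)u,v\rangle=\int_{\Omega_L}\big(\nabla u\cdot\nabla\bar v-\lambda^2u\bar v\big)-i\sum_j\tau_ju_j(L)\overline{v_j(L)}.
\end{equation}
This operator is coercive up to a compact term. For $\im\lambda^2>0$ it is invertible, and its inverse is the resolvent restricted to $\Omega_L$. Near a real point it extends holomorphically in $\lambda$, or in $\tau_j$ if the point is $\sigma_j$. By analytic Fredholm theory $P^{-1}$ is meromorphic in that variable. The real resonances are the values $\lambda^2$ for which there is a nonzero outgoing solution with $f=0$. At all other real points $R(\lambda^2)f=P(\lambda)^{-1}f$ on $\Omega_L$.

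\section{Estimates away from the trapped set}\label{s:prop}

\begin{prop}\label{p:prop}
Let $K\subset\Ob$ be compact and disjoint from $\cT$, and let $L,N\ge1$. There is $C$ such that for all $\lambda\ge1$ and all $v\in\cD$ supported in $\{x\le L\}$,
\[
\lambda\|v\|_K\le C\|(-\Delta-\lambda^2)v\|+C\lambda^{-N}\|v\|.
\]
\end{prop}

A ray through $K$ may escape in only one time direction. To avoid separating the two directions microlocally, we pair a forward evolution with a backward one.

\begin{proof}
Take a real $\chi\in C_c^\infty(\Ob\setminus\cT)$ equal to $1$ on $K$. Take a smooth real $\chi_1(x)$ equal to $1$ for $x\le L$ and supported in $B=\{x\le L+1\}$. There is $T>1$ such that no ray satisfies
\begin{equation}\label{e:noray}
\gamma(-T)\in B,\qquad \gamma([-1,1])\cap\supp\chi\ne\varnothing,\qquad \gamma(T)\in B.
\end{equation}
Indeed, such a ray stays in $B$ for $|t|\le T$, and a limit of such rays as $T\to\infty$ would be a trapped ray meeting $\supp\chi$.

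Let $\mathcal H=H^1_0(\Omega)\times L^2(\Omega)$ with the energy norm, which is complete by the Poincar\'e inequality. For $\mathbf a\in\mathcal H$ let $w^\pm_{\mathbf a}$ solve the Dirichlet wave equation with Cauchy data $\chi_1\mathbf a$ at time $\pm T$. Fix an even $\vartheta\in C_c^\infty((-1,1))$ with integral $1$, and define a bounded form on $\mathcal H$ by
\[
I(\mathbf a,\mathbf b)=\int\vartheta(t)\langle\chi\partial_tw^-_{\mathbf a},\chi\partial_tw^+_{\mathbf b}\rangle\,dt.
\]
Let $\Pi=1_{[\lambda^2/4,\infty)}(-\Delta)$, acting on both components. We claim that for every $k$,
\begin{equation}\label{e:smooth}
|I(\mathbf a,\Pi\mathbf b)|+|I(\Pi\mathbf a,\mathbf b)|\le C_k\lambda^{-2k}\|\mathbf a\|_{\mathcal H}\|\mathbf b\|_{\mathcal H}.
\end{equation}

Let $F=\vartheta\chi^2\partial_tw^-_{\mathbf a}\in\mathcal N$, and let $w$ be the Dirichlet solution of $\Box w=F$ which vanishes for $t<-1$. Suppose $\WF_b(w)$ had a point over $\{T\}\times B$. Follow a bicharacteristic in $\WF_b(w)$ backward from it. As $w=0$ for $t<-1$, it reaches $\WF_b(F)$, which lies over $[-1,1]\times\supp\chi$ and is contained in $\WF_b(w^-_{\mathbf a})$. Continue backward within $\WF_b(w^-_{\mathbf a})$. By finite speed of propagation we are over $B$ at time $-T$, contradicting the choice of $T$.

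Thus $w$ is smooth up to the boundary near $\{T\}\times B$. There $\Delta^l\partial_t^iw=\partial_t^{2l+i}w$ vanishes on $\partial\Omega$ for all $l$ and $i$. Since $\partial_x$ is tangent to $\partial\Omega$ on $\supp\chi_1'$, the functions $\chi_1\Delta w(T)$ and $\chi_1\partial_tw(T)$ belong to the domain of $\Delta^k$ for every $k$. By the closed graph theorem their norms there are at most $C_k\|\mathbf a\|_{\mathcal H}$. The energy identity gives, for $\mathbf b=(b_0,b_1)$,
\[
I(\mathbf a,\mathbf b)=\langle(w,\partial_tw)(T),\chi_1\mathbf b\rangle_{\mathcal H}=-\langle\chi_1\Delta w(T),b_0\rangle+\langle\chi_1\partial_tw(T),b_1\rangle.
\]
This bounds the first term in \eqref{e:smooth}, and time reversal bounds the second.

Now put $g=(-\Delta-\lambda^2)v$ and $\mathbf v=(v,-i\lambda v)$. We have $\|\mathbf v\|_{\mathcal H}\le C(\lambda\|v\|+\|g\|)$, and $\|(1-\Pi)\mathbf v\|_{\mathcal H}\le C\|g\|$ by the spectral theorem. So \eqref{e:smooth} gives
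\[
|I(\mathbf v,\mathbf v)|\le C\|g\|^2+C\lambda^{-2N}\|v\|^2.
\]
On the other hand, $w^\pm_{\mathbf v}-e^{-i\lambda(t\mp T)}v$ has zero Cauchy data at time $\pm T$ and solves a wave equation with a source of norm $\|g\|$. The energy estimate gives
\[
I(\mathbf v,\mathbf v)=e^{-2i\lambda T}\lambda^2\|\chi v\|^2+O\big(\lambda\|\chi v\|\|g\|+\|g\|^2\big).
\]
The last two displays prove the proposition.
\end{proof}

\section{Domains with isolated ends}\label{s:iso}

We first construct the multiplier. This is the only step of the proof of Theorem~\ref{t:iso} in which the dimension matters.

\begin{lem}\label{l:field}
Let $\Omega$ be as in Theorem~\ref{t:iso}. There are $\epsilon,c>0$, and a real function $w$ and a real vector field $Z$, both $C^3$ on $\{x>-3\epsilon\}$, with the following properties. We have $Zx=1$. On each end $Z=\partial_x$, and $w$ is either $x+1$ or $x-1$. The field $X=wZ$ satisfies
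\[
X\cdot\nu\le0\ \text{ on }\partial\Omega,\qquad S_X(\xi)\ge c|Z\cdot\xi|^2\ \text{ for all }\xi.
\]
\end{lem}

\begin{proof}
We work near one mouth. It suffices to extend $(x\pm1)\partial_x$ a short way into $x<0$ as a $C^3$ field $X$ with $X\cdot\nu\le0$ and $S_X(\xi)\ge c|X\cdot\xi|^2$ there. Then $w=Xx$ is close to $\pm1$ near the mouth, and we put $Z=X/w$. If $\nu_x\le0$ we take $X=(x+1)\partial_x$. So let $d=2$, and let the end be $(0,\infty)\times(0,\ell)$. Its walls continue as graphs $y=f_\pm(x)$, with $f_\pm'=O(|x|^\infty)$.

\emph{Case 1: $\partial\Omega$ does not meet $\{0\}\times(0,\ell)$.} Let $s$ be arclength on the lower wall, $\kappa(s)$ its curvature, and $n$ the distance along its inward normals. We have $(s,n)=(x,y)$ for $s\ge0$, so $(s,n)$ are coordinates near the whole closed end. In them
\[
\Omega=\{0<n<r(s)\},\qquad dx^2+dy^2=J^2ds^2+dn^2,\qquad J=1-n\kappa(s).
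\]
For $X=\varphi(s)\partial_s$ we have
\begin{equation}\label{e:fermi}
S_X=(\varphi'J^2+\varphi J\partial_sJ)\,ds^2,\qquad Xn=0,\qquad X(n-r)=-\varphi r'.
\end{equation}
If $r'(s)=0$, the normal segment at $s$ is perpendicular to both walls and so carries a periodic ray. Since the ends are isolated, it follows that $\pm r'>0$ for all small $s<0$, with a fixed sign. Take $\varphi=s\pm1$ with that sign. Then $X\cdot\nu\le0$. Also $S_X\ge\frac12ds^2$ for small $s$, because $J\to1$ and $\partial_sJ\to0$ as $s\to0$.

\emph{Case 2: $(0,y_0)\in\partial\Omega$ for some $y_0\in(0,\ell)$.} At every such point $\nu=(-1,0)$, since $\Omega$ contains the end. In particular $(x,y_0)\notin\Ob$ for small $x<0$. For such $x$ put
\[
X=(x+1)\partial_x+x^4\beta(y)\partial_y,\qquad \beta(y)=y-y_0-2\ell\sgn(y-y_0).
\]
The jump of $\beta$ is outside $\Ob$, so this is a $C^3$ extension. For real $\xi$ and small $x<0$,
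\[
S_X(\xi)=\xi_1^2+4x^3\beta\,\xi_1\xi_2+x^4\xi_2^2\ge\tfrac12(\xi_1^2+x^4\xi_2^2)\ge c|X\cdot\xi|^2.
\]
We have $\beta<-\ell$ on the upper wall and $\beta>\ell$ on the lower wall. As $f_\pm'=O(|x|^5)$, this gives $X\cdot\nu\le0$ on both. Every other boundary point near the mouth has $\nu$ close to $(-1,0)$, and there $X\cdot\nu<0$.
\end{proof}

Decrease $\epsilon$ so that $\cT$ misses $\{-3\epsilon\le x<0\}$. The next estimate does not use \eqref{e:loc}.

\begin{prop}\label{p:apr}
Let $\Omega$ be as in Theorem~\ref{t:iso}, let $K\subset\Ob$ be compact and disjoint from $\cT$, and let $L,N\ge1$. Let $u$ be an outgoing solution of $(-\Delta-\lambda^2)u=f\in L^2(\Omega_L)$, and put
\[
D=\big(\|f\|^2+\lambda|\langle f,u\rangle|\big)^{1/2},\qquad D_N=D+\lambda^{-N}\|u\|_{\cC}.
\]
There are $C$ and $\lambda_0$, independent of $u$ and $f$, such that for real $\lambda\ge\lambda_0$,
\[
\|u\|_{\{-2\epsilon<x<L\}}+\lambda\|u\|_K+\|\nabla u\|_K\le CD_N.
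\]
\end{prop}

\begin{proof}
Put $\alpha=\|u(0,\cdot)\|_Y+\|u\|_{\{-2\epsilon<x<0\}}$. We bound everything by $\alpha+D_N$, and then absorb $\alpha$.

\emph{Step 1: the ends.} The imaginary part of \eqref{e:P} gives $\sum_{\tau_j>0}\tau_j|u_j(L)|^2=-\im\langle f,u\rangle$. Hence
\begin{equation}\label{e:flux}
\sum_{\tau_j>0}\tau_j^2|u_j(L)|^2\le D^2.
\end{equation}
For $x\ge0$ we have $u_j'-i\tau_ju_j=\int_x^\infty e^{i\tau_j(s-x)}f_j(s)\,ds$. Integrating from $0$ and using $\im\tau_j\ge0$ gives
\begin{equation}\label{e:end}
\sup_{x\ge0}\|u(x,\cdot)\|_Y\le\alpha+L^{3/2}\|f\|.
\end{equation}
If $\tau_j$ is imaginary and $x\ge L+1$, then $|u_j'(x)|\le|\tau_j|e^{-|\tau_j|}|u_j(L)|\le|u_j(L)|$. Together with \eqref{e:flux} and \eqref{e:end} this gives $\|u'(x,\cdot)\|_Y\le C(\alpha+D)$ for $x\ge L+1$.

\emph{Step 2: away from $\cT$.} Let $v=\chi(x)u$, where $\chi=1$ for $x\le L+1$ and $\chi=0$ for $x\ge L+2$. By Step 1, $\|(-\Delta-\lambda^2)v\|\le C(\alpha+D)$ and $\|v\|\le C(\|u\|_\cC+\alpha+D)$. For every compact $K'$ disjoint from $\cT$, Proposition~\ref{p:prop} now gives
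\begin{equation}\label{e:away}
\lambda\|u\|_{K'}+\|\nabla u\|_{K'}\le C_{K'}(\alpha+D_N).
\end{equation}
For the gradient we used Caccioppoli's inequality on a slightly larger set.

\emph{Step 3: the multiplier.} Let $V=\zeta(x)X$, where $\zeta\ge0$ is smooth, $\zeta=0$ for $x\le-2\epsilon$, and $\zeta=1$ for $x\ge-\epsilon$. Pairing the equation with $2Vu+(\dv V)u$ and integrating by parts over $\Omega_L$ gives
\begin{equation}\label{e:mor}
\begin{split}
2\int_{\Omega_L}S_V(\nabla u)={}&\re\langle f,2Vu+(\dv V)u\rangle+\frac12\int_{\Omega_L}(\Delta\dv V)|u|^2\\
&+\int_{\partial\Omega\cap\{x<L\}}(V\cdot\nu)|\partial_\nu u|^2+\mathcal B,
\end{split}
\end{equation}
where
\[
\mathcal B=\int_{x=L}\Big(w\big(|u'|^2+\lambda^2|u|^2-|\nabla_yu|^2\big)+\re u'\bar u\Big).
\]
The $j$th mode contributes $\big((L\pm1)(|\tau_j|^2+\tau_j^2)-\im\tau_j\big)|u_j(L)|^2$ to $\mathcal B$. This is nonpositive unless $\tau_j>0$, so $\mathcal B\le CD^2$ by \eqref{e:flux}. The integral over $\partial\Omega$ in \eqref{e:mor} is nonpositive. On $\{-2\epsilon\le x\le-\epsilon\}$ we bound $\nabla u$ by \eqref{e:away}. The terms in which $u$ is not differentiated are bounded using \eqref{e:end} and the definition of $\alpha$. With $Q=\|Zu\|_{\{-\epsilon<x<L\}}$, Lemma~\ref{l:field} then gives $Q^2\le C\|f\|Q+C(\alpha+D_N)^2$, so
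\begin{equation}\label{e:Q}
Q\le C(\alpha+D_N).
\end{equation}

\emph{Step 4: absorbing $\alpha$.} For $-\epsilon\le s\le0$ let $\varrho(s)$ be the $L^2$ norm of $u$ on the slice $\{x=s\}$. Since $Zx=1$ and $u|_{\partial\Omega}=0$, the divergence theorem gives $(\varrho^2)'(s)=\int_{x=s}\dv(|u|^2Z)$. Hence $|\varrho'(s)|\le\|Zu\|_{\{x=s\}}+C\varrho(s)$. Let $0<\eta\le\epsilon/2$. Apply Gronwall's inequality, and average over starting points in $[-2\eta,-\eta]$. With $K_\eta=\{-2\epsilon\le x\le-\eta\}$ we get
\[
\sup_{[-\eta,0]}\varrho\le C\eta^{1/2}Q+C\eta^{-1/2}\|u\|_{K_\eta}.
\]
The set $K_\eta$ is compact and disjoint from $\cT$. So \eqref{e:away} and \eqref{e:Q} give
\[
\alpha\le\big(C\eta^{1/2}+C_\eta\lambda^{-1}\big)(\alpha+D_N),
\]
with $C$ independent of $\eta$. Choosing first $\eta$ small and then $\lambda$ large, we get $\alpha\le D_N$. Inserting this in \eqref{e:end} and \eqref{e:away} finishes the proof.
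\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:iso}]
A compactly supported $v\in\cD$ is outgoing, so $v=R(E)(-\Delta-E)v$ unless $E$ is a real resonance. Thus \eqref{e:loc} is necessary.

Conversely, assume \eqref{e:loc}, and let $u$ be as in Proposition~\ref{p:apr}. Take $\chi_c\in C_c^\infty(U\cap\cC)$ equal to $1$ near $\cT_c$. Since $\supp\nabla\chi_c$ misses $\cT$, the proposition gives $\|(-\Delta-\lambda^2)\chi_cu\|\le CD_N$. By \eqref{e:loc}, $\lambda\|\chi_cu\|\le CMD_N$. Using the proposition again for $(1-\chi_c)u$, we get, for every compact $K\subset\cC$,
\[
\lambda\|u\|_K\le C_KMD_N,\qquad \|u\|_{\Omega_L}\le C(1+M/\lambda)D_N.
\]
Choose $N$ so that $\lambda^{-N}M\to0$. The second inequality then gives $D_N\le2D$ for large $\lambda$, and so
\begin{equation}\label{e:final}
\lambda\|u\|_K\le C_KMD,\qquad \|u\|_{\Omega_L}\le C(1+M/\lambda)D.
\end{equation}
If $f=0$ then $u=0$, so there are no large real resonances. For general $f$, the definition of $D$ and \eqref{e:final} give $D^2\le\|f\|^2+C(\lambda+M)\|f\|D$, so $D\le C(\lambda+M)\|f\|$. If $f$ is supported in $K$, they give $D\le CM\|f\|$ in the same way. Substituting these two bounds into \eqref{e:final} proves \eqref{e:iso}.
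\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:non}]
Apply Theorem~\ref{t:iso} with $U=\varnothing$ and $M=1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:strip}]
Let the ends begin at the extreme abscissas of $\overline{\mathcal O}$, and consider one of them. Its mouth touches $\partial\mathcal O$ at some point $(0,y_0)$. For small $\epsilon$ we have $\nu_x<0$ on $\partial\mathcal O\cap\{x>-\epsilon\}$, and $(-\epsilon,0)\times\{y_0\}\subset\mathcal O$. By \eqref{e:ray}, $\dot x$ is nondecreasing along a ray while $x>-\epsilon$. A ray in this region therefore escapes forward if $\dot x>0$ at some time, and backward if $\dot x<0$. So a trapped ray meeting $\{-\epsilon<x<0\}$ has constant $x$, and $m$ gives no mass to the times when it is on $\partial\mathcal O$. It must then travel vertically from one wall to the other, through $\mathcal O$, which is impossible.
\end{proof}

The same monotonicity shows that in the three disc example $\cT_c$ lies in the closed triangle. For the tubes \eqref{e:tube}, use \eqref{e:fermi} with $\varphi=e^{Cs}$ and $C$ large. Along a trapped ray \eqref{e:G} gives $dG\ge cG^2dt$, so $G\equiv0$. Hence $s$ is constant along the ray and $r'(s)=0$, and the tube is nontrapping.

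\section{Nontrapping domains with embedded eigenvalues}\label{s:counter}

In this section $(x,y,z)\in\R\times\R\times\R^{d-2}$, and the waveguide will be
\[
\Omega_h=\{|z|^2<h(x,y)\}.
\]
A wave that oscillates rapidly in $z$ sees a slight increase of $h$ as a potential well in the $(x,y)$ plane. We add to $h$ a sequence of very low V-shaped ridges, with vertices tending to the mouth. Rays escape along the arms of each V, but waves are bound near its vertex.

\subsection{A class of nontrapping domains}
Let $a(x)=c_0e^{x+1/x}$ for $x<0$ and $a(x)=0$ for $x\ge0$, and let $A(x)=\int_x^\infty a$. Fix $c_0>0$ so small that $A\le1/2$ and $25(a+a')^2\le a$. Put
\[
\rho=\log(1+|y|)+A(x),\qquad Z=\partial_x+a(x)(y+\sgn y)\partial_y,
\]
so that $Z\rho=0$ for $y\ne0$. Let $\omega(s)=e^{-1/s}$ for $s>0$ and $\omega(s)=0$ otherwise, and put
\[
h_1=1-10\,\omega(\rho-1)-10\,\omega(-x-1).
\]
This function is smooth, because $\rho<1$ near $y=0$. It has $0$ as a regular value, and $\{h_1>0\}$ is connected.

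Call $h\in C^\infty(\R^2)$ \emph{admissible} if it is even in $y$, is independent of $x$ for $x\ge0$, and satisfies $Zh\ge0$ and $\|h-h_1\|_{C^1}<\eta_0$. The function $h_1$ is admissible. We fix $\eta_0\le1/10$ so small that for every admissible $h$ the set $\Omega_h$ is a waveguide with the single end $\Omega_h\cap\{x>0\}$. On $\Omega_h$ we have $1+|y|<5$.

\begin{lem}\label{l:nontrap}
If $h$ is admissible and $Zh>0$ for $x<0$, then $\Omega_h$ is nontrapping.
\end{lem}

\begin{proof}
After multiplying $m$ by a positive function, \eqref{e:ray} reads $\ddot\gamma=(h_x,h_y,-2z)m$. For $G=e^xZ\cdot\dot\gamma$ we have
\begin{align*}
dG&\ge e^x\big(\dot x^2+(a+a')(y+\sgn y)\dot x\dot y+a\dot y^2\big)dt+e^x(Zh)\,m\\
&\ge\tfrac12e^x(\dot x^2+a\dot y^2)\,dt+e^x(Zh)\,m.
\end{align*}
To justify the first line, replace $\sgn y$ by $\tanh(y/\eta)$ in \eqref{e:G}, drop the nonnegative term containing its derivative, and let $\eta\downarrow0$. On a trapped ray we get $dG\ge cG^2dt$, so $G\equiv0$. Hence $x$ is constant and $(Zh)m=0$. If $x<0$, then $m=0$ and the ray is a whole straight line, which is absurd.
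\end{proof}

\subsection{The model operator}
Fix a nonzero $W\in C_c^\infty((1,2);[0,1])$. Fix a smooth nondecreasing $\theta$ with $\theta=0$ on $(-\infty,1/2]$ and $\theta=1$ on $[1,\infty)$. Let $e_0<0$ be the lowest eigenvalue of $-\partial_q^2-W$ on $\R$. On $\R^2_{p,q}$ define
\[
H_\epsilon=-\partial_p^2-\partial_q^2-U_0,\qquad U_0(p,q)=\theta(\epsilon p)W(|q|-\epsilon p).
\]

\begin{lem}\label{l:model}
There is $\gamma_0>0$ such that, for all small $\epsilon>0$, the bottom of the spectrum of $H_\epsilon$ is a simple isolated eigenvalue $e_1<e_0-3\gamma_0$.
\end{lem}

\begin{proof}
Let $\phi>0$ be the normalized ground state of $-\partial_q^2-W$, and let $\varphi\in C_c^\infty((1,2))$ be real and normalized. Use the test function $\varphi(s)\phi(q-s)$, where $s=\epsilon p$. On its support $U_0=W(q-s)+W(-q-s)$. Its Rayleigh quotient is therefore $e_0-4\gamma_0+O(\epsilon^2)$, where
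\[
4\gamma_0=\iint\varphi(s)^2\phi(q-s)^2W(-q-s)\,dq\,ds>0.
\]
Next take a smooth angular partition $j_+^2+j_-^2=1$ with $j_\pm=1$ near the direction $(1,\pm\epsilon)$. Far from the origin we have $U_0\le W(\pm q-\epsilon p)$ on $\supp j_\pm$. Use the IMS localization formula and the one dimensional bound on each line $p=\mathrm{const}$. This gives $H_\epsilon\ge e_0-O(R^{-2})$ on functions supported outside the disc of radius $R$. So the essential spectrum lies in $[e_0,\infty)$. A ground state is always simple.
\end{proof}

Let $\psi_0$ be the real normalized ground state of $H_\epsilon$. All derivatives of $U_0$ are bounded, and $e_1$ is below the essential spectrum. By the standard weighted elliptic estimates, $\psi_0$ belongs to the Schwartz space $\mathcal S$, and $(H_\epsilon-e_1)^{-1}$ maps $\mathcal S\cap\psi_0^\perp$ into $\mathcal S$.

\subsection{Adding a ridge}
For $d\ge4$, say that $h$ has property $(\mathrm P_n)$ if $\Omega_h$ has an eigenvalue greater than $n$. For $d=3$, say so if there are $E>n$ and $v\in\cD$, supported in $\{x<0\}$, with $\|(-\Delta-E)v\|<E^{-n}\|v\|$.

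\begin{lem}\label{l:ridge}
Let $n\ge2$ and $\eta>0$. Let $h$ be admissible and equal to its maximum near $(0,0)$. Then there is $\tilde h$ with the same two properties such that $Z\tilde h\ge Zh$ and $\|\tilde h-h\|_{C^n}<\eta$, and such that every admissible function close enough to $\tilde h$ in $C^2$ has property $(\mathrm P_n)$.
\end{lem}

\begin{proof}
Let $r^2=\max h$. Choose $x_*<0$ so near $0$ that the following hold, with $\epsilon=a(x_*)$ and $A_*=A(x_*)$: we have $h=r^2$ near $(x_*,0)$; Lemma~\ref{l:model} applies; and the lowest eigenvalue $e_*$ of $-\partial_q^2-W(e^{-A_*}q)$ exceeds $e_0-\gamma_0$. For small $\delta>0$ set
\[
k=\delta^{-n-2},\qquad \mu=\delta^{2n+2},\qquad\text{so that}\quad k^2\mu=\delta^{-2},\quad k\mu=\delta^n.
\]
Define $\tilde h=h+r^2\mu(g_1+g_2)$, where
\[
g_1=\theta\Big(\frac{A_*-A(x)}\delta\Big)W\Big(\frac{\rho-A_*}\delta\Big),\qquad g_2=1-\theta\Big(\frac{y^2}{\delta^4}+\frac{4A(x)}{\delta^2}\Big).
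\]
The V-shaped ridge is $g_1$. The much narrower ridge $g_2$ serves only to keep the maximum at the origin.

We have $|y|\ge\delta$ on $\supp g_1$ and $|y|\le\delta^2$ on $\supp g_2$. So both functions are smooth and $0\le g_1+g_2\le1$. Since $g_2=1$ near the origin, $\tilde h$ equals its maximum there. From $Z\rho=0$ and $ZA=-a$ we get $Zg_1\ge0$. Also
\[
Zg_2=\theta'a\big(4\delta^{-2}-2\delta^{-4}|y|(1+|y|)\big)\ge0.
\]
Finally $\|\tilde h-h\|_{C^n}=O(\mu\delta^{-2n})=O(\delta^2)$. It remains to obtain $(\mathrm P_n)$ along a sequence $\delta\to0$.

Use the coordinates $x=x_*+\delta p$, $y=\delta q$. In them $g_1$ becomes
\[
U_\delta(p,q)=\theta(s)\,W\Big(\int_0^{|q|}\frac{dq'}{1+\delta q'}-s\Big),\qquad s=\int_0^pa(x_*+\delta p')\,dp'.
\]
This is smooth up to $\delta=0$, where it is the $U_0$ above. Its derivatives in $(\delta,p,q)$ grow at most polynomially in $(p,q)$. For small $\delta$ we have $\tilde h=r^2(1+\mu U_\delta)$ on a fixed neighborhood of $(x_*,0)$.

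\emph{The case $d\ge4$.} Fix a real spherical harmonic of degree $l$ in $z$. The functions with this angular dependence form a subspace $\mathcal H_l$ which reduces $\Delta$. Let $j_l^2$ be the lowest Dirichlet eigenvalue of the unit ball of $\R^{d-2}$ with this angular dependence, and $\Phi_l$ the normalized eigenfunction. Choose $\delta$ so that $k=j_l/r$, and let $l\to\infty$.

By Neumann bracketing, the essential spectrum on $\mathcal H_l$ is bounded below by the lowest eigenvalue $\Sigma$ of the cross section in this symmetry class. Estimate the $z$ derivatives on each fiber, and use $j_l^2/\tilde h\ge k^2-\delta^{-2}(g_1+g_2)$. This gives
\[
\Sigma\ge k^2+\delta^{-2}\inf\operatorname{spec}\big(-\partial_q^2-(g_1+g_2)(0,\delta q)\big).
\]
The potential here consists of three wells at mutual distances of order $1/\delta$. The middle one has depth $1$ and width at most $2\delta$. After translation and reflection, the other two converge uniformly to $-W(e^{-A_*}q)$. By IMS localization the infimum is at least $e_*-o(1)$. So $\Sigma>k^2+\delta^{-2}(e_0-2\gamma_0)$ for small $\delta$.

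Choose a real $\psi\in C_c^\infty(\R^2)$ whose Rayleigh quotient for $H_\epsilon$ is less than $e_0-3\gamma_0$, and let
\[
u=\psi(p,q)\,\tilde h^{-(d-2)/4}\,\Phi_l(\tilde h^{-1/2}z)\in\mathcal H_l\cap H^1_0(\Omega_{\tilde h}).
\]
The $z$ derivatives contribute the potential $j_l^2/\tilde h=k^2-\delta^{-2}(U_\delta+O(\mu))$. Horizontal derivatives falling on $\tilde h$ contribute terms of norm $O(k\mu\delta^{-1})\|u\|=o(\delta^{-1})\|u\|$. Hence the Rayleigh quotient of $u$ is less than $k^2+\delta^{-2}(e_0-2\gamma_0)$ for small $\delta$.

With $\delta$ fixed, both strict inequalities persist when $\tilde h$ is replaced by a nearby admissible function. The min-max principle then gives an eigenvalue on $\mathcal H_l$. It is at least $j_l^2/2$, which exceeds $n$ for large $l$.

\emph{The case $d=3$.} Choose $\delta$ so that $kr=(l+\frac12)\pi$, and let the integer $l$ tend to infinity. Let $\zeta\in C_c^\infty(\R^2)$ equal $1$ near $0$, and write $D=-i\nabla_{p,q}$. For $\psi\in\mathcal S$ and $e$ in a bounded real interval put
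\[
u=\cos\Big(kz\sqrt{1+\mu(e-|D|^2)}\Big)\zeta(\delta D)\psi.
\]
This solves $(-\Delta-E)u=0$ on $\R^3$, with $E=k^2+\delta^{-2}e$. On both surfaces $z=\pm r\sqrt{1+\mu U_\delta}$ it takes the value
\[
\beta(p,q)=(-1)^{l+1}\tfrac12r\delta^n\,b(p,q,D)\zeta(\delta D)\psi.
\]
Here we use the left quantization of the symbol
\[
b=\frac{2\sin(r\delta^n\Theta)}{r\delta^n},\qquad \Theta=\frac{U_\delta+(e-|\xi|^2)(1+\mu U_\delta)}{1+\sqrt{(1+\mu U_\delta)(1+\mu(e-|\xi|^2))}}.
\]
Where $\delta|\xi|$ is bounded, $b$ is smooth up to $\delta=0$, with derivatives of polynomial growth in $(p,q,\xi)$. Derivatives in $\xi$ do not increase the order of growth in $(p,q)$. We may therefore expand in $\delta$, with remainders controlled in $\mathcal S$:
\[
b(p,q,D)\zeta(\delta D)\psi\sim(e-H_\epsilon)\psi+\sum_{i\ge1}\delta^iB_i(e)\psi.
\]
The $B_i$ are real differential operators, polynomial in $e$, which preserve $\mathcal S$.

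Substitute $\psi=\sum_{i=0}^J\delta^i\psi_i$ and $e=e_1+\sum_{i=1}^J\delta^ie^{(i)}$. The coefficient of $\delta^0$ vanishes. For $1\le i\le J$, the coefficient of $\delta^i$ vanishes if
\[
(H_\epsilon-e_1)\psi_i=e^{(i)}\psi_0+F_i,
\]
where $F_i\in\mathcal S$ is real and determined by the earlier terms. With $e^{(i)}=-\langle F_i,\psi_0\rangle$ this has a real solution $\psi_i\in\mathcal S$. Then $\beta=O(\delta^J)$ in $\mathcal S$. Since $k\mu=\delta^n$, we also have $u=\cos(kz)\psi_0+O(\delta)$ in $\mathcal S$, uniformly for $|z|\le2$.

The function $v=\zeta(\delta^{1/2}p,\delta^{1/2}q)(u-\beta)$ vanishes on $\partial\Omega_{\tilde h}$. It is supported where $(x,y)$ is within $O(\delta^{1/2})$ of $(x_*,0)$. We have $\|v\|\ge c\delta$ and $\|(-\Delta-E)v\|=O(k^2\delta^J)$, because the terms with derivatives of the cutoff are $O(\delta^\infty)$. Taking $J$ large and then $\delta$ small gives $(\mathrm P_n)$. For an admissible $\hat h$ close to $\tilde h$ in $C^2$, replace $\beta$ by $u|_{z=\hat h^{1/2}}$. The strict inequality persists.
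\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:counter}]
Start from $h_1$. Given $h_{n-1}$, apply Lemma~\ref{l:ridge} to it and put $h_n=\tilde h-c_n\omega(-x-1/n)$ with $c_n>0$ small. Then $h_n$ is admissible and equals its maximum near the origin. Moreover $Zh_n\ge Zh_{n-1}$, and $Zh_n>0$ for $x<-1/n$.

Choose the increments so small that $h_n$ converges in $C^\infty$ to an admissible $h$ lying in all the $C^2$ neighborhoods provided by the lemma. Then $h$ has property $(\mathrm P_n)$ for every $n\ge2$. Since $Zh>0$ for $x<0$, Lemma~\ref{l:nontrap} shows that $\Omega_h$ is nontrapping. For $d\ge4$ its eigenvalues are unbounded, so infinitely many are embedded. For $d=3$ the compactly supported quasimodes exclude a polynomial bound, as at the start of the proof of Theorem~\ref{t:iso}.
\end{proof}

\section{Wave asymptotics}\label{s:wave}

We avoid any assumption on the spacing of the thresholds by differentiating the resolvent only once, and then treating each threshold separately.

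\begin{proof}[Proof of Theorem~\ref{t:wave}]
We may take $f_1$ and $f_2$ real and supported in $\Omega_L$, with $L$ as large as we like. Put $G(\lambda)=P(\lambda)^{-1}$. The spectrum is absolutely continuous away from the real resonances. So Stone's formula gives, on $\Omega_L$,
\begin{equation}\label{e:stone}
u(t)-u_p(t)=\frac2\pi\int_0^\infty\Big(\lambda\cos(t\lambda)\im G(\lambda)f_1+\sin(t\lambda)\im G(\lambda)f_2\Big)d\lambda.
\end{equation}
The integrand vanishes near $0$. We split the integral with a partition of unity.

\emph{Bounded frequencies.} Let $f$ be $f_1$ or $f_2$, let $\sigma>0$, and let $\Pi_\sigma$ be the projection onto $\ker(-\Delta-\sigma^2)$. By the spectral theorem, $(\sigma^2-\lambda^2)G(\lambda)f\to\Pi_\sigma f$ as $\lambda^2\to\sigma^2$ vertically. Since $G$ is meromorphic in $(\lambda^2-\sigma^2)^{1/2}$, it follows that near $\sigma$
\[
G(\lambda)f=\frac{\Pi_\sigma f}{\sigma^2-\lambda^2}+(\lambda-\sigma+i0)^{-1/2}a_1(\lambda)+a_2(\lambda),
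\]
with $a_1$ and $a_2$ analytic and $\cV$-valued. The first term is real and drops out of \eqref{e:stone}. We have $a_1(\sigma)=0$ unless $\sigma^2$ is both a threshold and a real resonance. The Fourier transform of a one-sided singularity $|\lambda-\sigma|^{-1/2}$ with a smooth compactly supported amplitude is a multiple of $t^{-1/2}e^{\pm i\sigma t}$, proportional to the amplitude at $\sigma$, plus $O(t^{-3/2})$. This gives the stated expansion for bounded frequencies, as in \cite{cd2}.

\emph{High frequencies.} For $\lambda\ge1$ the operator $P(\lambda)+2\lambda^2$ is coercive, and its inverse $G_0\colon\cV^*\to\cV$ has norm at most $1$. The identity $G=G_0+2\lambda^2G_0^2+4\lambda^4G_0GG_0$ shows that $\|G(\lambda)\|_{\cV^*\to\cV}$ is polynomially bounded for large $\lambda$. We claim that there is $N$ such that, for large $n$ and $\psi\in C_c^2((n-1,n+1))$,
\begin{equation}\label{e:unit}
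\Big\|\int e^{it\lambda}\psi(\lambda)G(\lambda)\,d\lambda\Big\|_{\cV^*\to\cV}\le n^N\|\psi\|_{C^2}|t|^{-3/2},\qquad|t|\ge1.
\end{equation}

On this interval write $P=P_n-i\sum_{\sigma_j\le n+2}\tau_jT_j$, where $\langle T_ju,v\rangle=u_j(L)\overline{v_j(L)}$. By Weyl's law the sum has polynomially many terms. The first two derivatives of $P_n$ are polynomially bounded, and $\|\partial_\lambda\tau_j\|_{L^1}\le Cn$. Hence $G$ is absolutely continuous, and $\partial_\lambda G=-G(\partial_\lambda P)G$ has polynomially bounded $L^1$ norm. After one integration by parts, the integral in \eqref{e:unit} becomes
\[
\frac it\int e^{it\lambda}\Big(B(\lambda)+\sum_{\sigma_j\le n+2}(\lambda-\sigma_j+i0)^{-1/2}B_j(\lambda)\Big)d\lambda,
\]
where
\[
B=\psi'G-\psi G(\partial_\lambda P_n)G,\qquad B_j=i\psi\lambda(\lambda+\sigma_j)^{-1/2}GT_jG.
\]
These functions are compactly supported and absolutely continuous. The $L^1$ norms of their derivatives are at most $\|\psi\|_{C^2}$ times a fixed power of $n$. The function $e^{it\lambda}$ has a primitive bounded by $|t|^{-1}$. By scaling, $e^{it\lambda}(\lambda-\sigma_j+i0)^{-1/2}$ has a primitive bounded by $C|t|^{-1/2}$, with $C$ an absolute constant. Integrating each term by parts against its own primitive proves \eqref{e:unit}.

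Finally, $G(\lambda)(-\Delta-\lambda^2)f=f$ is real, so $\im G(\lambda)f=\lambda^{-2k}\im G(\lambda)(-\Delta)^kf$ for every $k$. Taking $k$ large, we can sum \eqref{e:unit} over $n$. The high frequency part of \eqref{e:stone} is therefore $O(t^{-3/2})$ in $H^1(\Omega_L)$.
\end{proof}

\end{document}
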